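\documentclass[aps,pra]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Rigorous bounds on the momentum distribution and visibility of ultracold bosons in triangular optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, by means of a correlation inequality obtained from two copies of the Bose-Hubbard model, the one-particle density matrix of the Mott insulator is enclosed between two explicit sums over lattice walks. The upper sum is the resummed single-chain (random phase) result, so far an uncontrolled approximation. The lower sum has the same coefficients, with self-avoiding walks and a reduced hopping. The bounds hold to all orders in the hopping, for every integer filling and throughout the mean-field Mott lobes. The error of the single-chain momentum distribution is shown to be precisely of order $1/z$, with $z$ the coordination number, and the true Mott lobes are shown to contain the mean-field ones strictly. For the triangular lattice with two atoms per site, the ground-state visibility is fixed to within $1.2\%$ at $U/(6J)=40$ and $7\%$ at $U/(6J)=20$.
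\end{abstract}

\maketitle

\section{Introduction}

Since the observation of the Mott insulator-superfluid transition in an optical lattice \cite{greiner}, ultracold atoms have been the main experimental realization of the Bose-Hubbard model \cite{fisher}. Their coherence is read from time-of-flight pictures and quantified by the visibility of the interference pattern \cite{gerbier}. For a triangular lattice this measurement was made by Becker {\it et al.} \cite{becker}.

Lin, Zhang and Jiang \cite{lin} calculated the corresponding momentum distribution by summing the single-chain diagrams of the cumulant expansion. This sum is the random phase approximation \cite{sengupta,ohliger}. The loop diagrams are dropped on the basis of power counting in the inverse dimension, which bounds neither the size nor the sign of their total. Freericks {\it et al.} \cite{freericks} included all diagrams through third order on hypercubic lattices and extrapolated with a scaling ansatz. Much longer series have been generated by computer, also for the triangular lattice \cite{series}. These methods agree well with Monte Carlo data, but they give no bound on the remainder.

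Rigorous results are more limited. General stability theorems yield a Mott phase for sufficiently small hopping \cite{stability}. Fern\'andez, Fr\"ohlich and Ueltschi \cite{ffu} located the boundary of the first lobe to lowest order in the hopping, with at most two bosons allowed per site. Explicit bounds from space-time paths are known for hard-core bosons in a staggered potential \cite{alssy} and for the fermionic Hubbard model \cite{grover}. Recently, the mean-field ground-state energy was proved to become exact at large coordination number \cite{farhat1}, and the phase diagram of the mean-field functional itself was established \cite{farhat2}. To our knowledge, it has not been proved that the full model is insulating throughout the mean-field lobes, nor has its momentum distribution been bounded there.

In this paper, we prove that the single-chain sum is an upper bound on the exact Green's function at all distances and imaginary times, and we derive a matching lower bound at equal times. The main result is Eq.~(\ref{main}). It gives guaranteed intervals for the time-of-flight picture and the visibility. Our tools are Bose-Hubbard versions of the Gaussian \cite{newman} and Simon-Lieb \cite{simon} inequalities for classical ferromagnets. The idea of exchanging paths between two copies of a system comes from the Ising and XY models \cite{aizenman,lis}. Positivity in a doubled bosonic space was used for Griffiths-type inequalities in Refs.~\cite{miyao,farhat2}. The closest quantum result that we know is the Simon-Lieb inequality of Heeney {\it et al.} \cite{heeney} for the spin-$\frac12$ XY model, that is, for hard-core bosons. Here the repulsion is finite and the occupation is unrestricted.

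\section{The model}

On a finite lattice of $N_S$ sites, we consider
\begin{equation}
\hat H=\sum_i\left[\frac U2\hat n_i(\hat n_i-1)-\mu\hat n_i\right]-\sum_{i,j}J_{ij}\hat a_i^\dagger\hat a_j ,
\label{H}
\end{equation}
with $U>0$, $J_{ij}=J_{ji}\ge0$ and $J_{ii}=0$. The inequalities (\ref{master}) and (\ref{dyson}) below need nothing more. In the applications, we take a periodic Bravais lattice with $J_{ij}=J>0$ between each site and its $z$ neighbors. We write $t=J/U$ and $x=zt$, and denote the Fourier transform of $J_{ij}$ by $J\gamma_{\bf k}$. For the triangular lattice of spacing $a$, we have $z=6$ and
\begin{equation}
\gamma_{\bf k}=2\cos(k_xa)+4\cos\frac{k_xa}{2}\cos\frac{\sqrt3k_ya}{2}.
\end{equation}

For imaginary times $\beta/2\ge\tau_1\ge\dots\ge\tau_m\ge-\beta/2$, averages are defined by
\begin{equation}
\langle \hat O_1(\tau_1)\cdots\hat O_m(\tau_m)\rangle=
\frac{{\rm Tr}\,[\hat B\,e^{-(\beta/2-\tau_1)\hat H}\hat O_1e^{-(\tau_1-\tau_2)\hat H}\cdots\hat O_me^{-(\tau_m+\beta/2)\hat H}]}{Z},
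\label{average}
\end{equation}
with $Z={\rm Tr}\,[\hat Be^{-\beta\hat H}]$. The choice $\hat B=1$ gives the thermal state. Our main choice is $\hat B=|\Phi\rangle\langle\Phi|$, where $|\Phi\rangle$ has $n\ge1$ atoms on every site. By the Perron-Frobenius theorem, the lowest state $|\Psi_M\rangle$ with $M$ atoms is unique and has strictly positive components in the occupation basis. We call its energy $E_M$. With the second choice of $\hat B$, the limit $\beta\to\infty$ therefore gives averages in $|\Psi_N\rangle$, where $N=nN_S$.

For lists ${\bf X}$ and ${\bf Y}$ of $m$ space-time points $(i,\tau)$, the Green's functions are
\begin{equation}
G({\bf X}|{\bf Y})=\langle\hat T_\tau[\hat a(X_1)\cdots\hat a(X_m)\hat a^\dagger(Y_1)\cdots\hat a^\dagger(Y_m)]\rangle ,
\end{equation}
with normal ordering at equal times. They are nonnegative, since all factors in Eq.~(\ref{average}) then have nonnegative matrix elements. The time-of-flight picture of the ground state is $n({\bf k})=N_S|w({\bf k})|^2\rho({\bf k})$, where $w$ is the Wannier function and
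\begin{equation}
\rho({\bf k})=n+\sum_{{\bf r}\ne0}C({\bf r})\cos({\bf k}\cdot{\bf r}),\qquad
C({\bf r}_i-{\bf r}_j)=\langle\Psi_N|\hat a_j^\dagger\hat a_i|\Psi_N\rangle .
\label{rho}
\end{equation}

\section{The momentum distribution function}

We proceed in three steps. We first show that Wick's theorem survives the repulsion as an inequality. From it we obtain the upper bound on $C({\bf r})$, which is then used to prove the lower bound.

Take two independent copies of the system, labelled by a color $\alpha=1,2$. Put $\hat N_i=\hat n_{i1}+\hat n_{i2}$ and $\hat P_i=\hat a_{i1}\hat a_{i2}=\frac12\sum_{\alpha\ne\alpha'}\hat a_{i\alpha}\hat a_{i\alpha'}$. Since $\hat P_i^\dagger\hat P_i=\hat n_{i1}\hat n_{i2}$, the sum of the two Hamiltonians is
\begin{equation}
\hat D-\sum_{i,j,\alpha}J_{ij}\hat a^\dagger_{i\alpha}\hat a_{j\alpha}-U\sum_i\hat P_i^\dagger\hat P_i,\qquad
\hat D=\sum_i\left[\frac U2\hat N_i(\hat N_i-1)-\mu\hat N_i\right].
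\label{double}
\end{equation}
The point of this form is that $\hat D$ does not distinguish the colors, while the rest of the interaction has the same sign as the hopping.

Assign a color to each of the $2m$ external operators in $G({\bf X}|{\bf Y})$. Their average in the doubled system is a product $G_1G_2$, where $G_\alpha$ is the Green's function of the operators of color $\alpha$. We expand the numerator of this average in powers of the last two terms of Eq.~(\ref{double}), which produces only nonnegative coefficients. We also express the boundary condition through the empty state $|0\rangle$. For the two choices of $\hat B$ we use, respectively,
\begin{equation}
|\Phi\rangle\otimes|\Phi\rangle=\prod_i\frac{(\hat P_i^\dagger)^n}{n!}|0\rangle,\qquad
{\rm Tr}\,\hat O=\sum_M\frac1{M!}\sum_{\{i_r,\alpha_r\}}\langle0|\prod_{r=1}^M\hat a_{i_r\alpha_r}\;\hat O\;\prod_{r=1}^M\hat a^\dagger_{i_r\alpha_r}|0\rangle .
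\label{boundary}
\end{equation}

Now fix all summation and integration variables except the colors. Each operator changes one $\hat N_i$ by $\pm1$, whatever its color. The factors $e^{-\tau\hat D}$ are therefore positive numbers that do not depend on the colors. What remains is the average of a product of Bose operators in $|0\rangle$, to which the ordinary Wick theorem applies. The only nonzero contraction is $\langle0|\hat a_{i\alpha}\hat a^\dagger_{j\alpha'}|0\rangle=\delta_{ij}\delta_{\alpha\alpha'}$.

In a given complete contraction, link each operator to its contraction partner. Each internal operator also receives a second link. It leads to the other operator of the same hopping term, of the same $\hat P$ or $\hat P^\dagger$, or of the same label $r$ in Eq.~(\ref{boundary}). The two kinds of links alternate. They form closed loops with an even number of links, and open strings with an odd number of links. The strings define a pairing $\pi$ of the external operators.

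Give the sign $+$ to $\hat a_{i1}^\dagger$ and $\hat a_{i2}$, and the sign $-$ to $\hat a_{i1}$ and $\hat a_{i2}^\dagger$. For every kind of link, the constraint on the colors says exactly that its two ends have opposite signs. The sum over the internal colors thus gives a factor 2 for each loop. For each string it gives 1 if the ends have opposite signs, and 0 otherwise. Collecting all terms with the same $\pi$, we find
\begin{equation}
G_1G_2=\sum_\pi W_\pi\prod_{\text{pairs of }\pi}{\bf 1}[\text{the two signs are opposite}],
\label{pairing}
\end{equation}
where $W_\pi\ge0$ does not depend on the colors of the external operators. The rearrangement is legitimate because all terms are nonnegative and their sum is finite.

Call $\pi$ normal if each of its pairs consists of an annihilator and a creator. If all external operators have color 1, Eq.~(\ref{pairing}) reads $G({\bf X}|{\bf Y})=\sum_{\pi\ {\rm normal}}W_\pi$. If we change the color of one annihilator $X$ and one creator $Y$ to 2, every normal pairing that contains $(X,Y)$ still contributes. Hence, for any set $\cal S$ of pairs such that every normal pairing contains a member of $\cal S$,
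\begin{equation}
G({\bf X}|{\bf Y})\le\sum_{(X,Y)\in\cal S}G(X|Y)\,G({\bf X}\setminus X\,|\,{\bf Y}\setminus Y).
\label{master}
\end{equation}
For example, $\cal S$ may consist of all pairs with a fixed $X$, or of all pairs with a fixed $Y$.

We turn to the upper bound. Split the hopping into two nonnegative parts, $J_{ij}=J'_{ij}+J''_{ij}$, and let $G'$ and $Z'$ refer to the system with hopping $J'$ alone. The expansion in $J''$ reads
\begin{equation}
G(X|Y)=\frac{Z'}{Z}\sum_{m=0}^\infty\frac1{m!}\prod_{r=1}^m\Big[\sum_{u_r,v_r}J''_{u_rv_r}\int d\tau_r\Big]\,
G'(X,v_1\tau_1,\dots,v_m\tau_m\,|\,Y,u_1\tau_1,\dots,u_m\tau_m).
\label{expansion}
\end{equation}
Apply Eq.~(\ref{master}) to $G'$ with $X$ fixed. When $X$ is paired with $Y$, the remaining series sums to $Z/Z'$. The other $m$ terms are equal after integration, and their remaining series is Eq.~(\ref{expansion}) for $G(v\tau|Y)$. Therefore
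\begin{equation}
G(X|Y)\le G'(X|Y)+\sum_{u,v}\int d\tau\,G'(X|u\tau)\,J''_{uv}\,G(v\tau|Y),
\label{dyson}
\end{equation}
or $G\le G'+G'J''G$ for short. Fixing $Y$ instead gives $G\le G'+GJ''G'$.

From now on $\hat B=|\Phi\rangle\langle\Phi|$ and $(n-1)U<\mu<nU$. For $J'=0$ we have $G'(i\tau|j\tau')=\delta_{ij}g(\tau-\tau')$, with
\begin{equation}
g(\tau)=\begin{cases}(n+1)\,e^{-(nU-\mu)\tau},&\tau>0,\\ n\,e^{[\mu-(n-1)U]\tau},&\tau\le0,\end{cases}
\qquad
\chi_0\equiv\int_{-\infty}^\infty g\,d\tau=\frac{\mu+U}{(nU-\mu)[\mu-(n-1)U]}.
\label{g}
\end{equation}
The condition $zJ\chi_0<1$ defines the $n$th mean-field Mott lobe \cite{fisher}. Assume it, and iterate Eq.~(\ref{dyson}). At finite $\beta$ the function $G$ is bounded, so the remainder after $L$ steps is at most $(zJ\chi_0)^L\sup G$ and tends to zero. Extending the time integrals to the whole axis can only increase them. Thus, for every $\beta$,
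\begin{equation}
G(i\tau|j\tau')\le G^{\rm ch}_{ij}(\tau-\tau')\equiv\sum_{l=0}^\infty b_l({\bf r}_i-{\bf r}_j)\,J^l\,g^{*(l+1)}(\tau-\tau').
\label{upper}
\end{equation}
Here $b_l({\bf r})$ is the number of $l$-step walks from $0$ to ${\bf r}$, and $g^{*l}$ is the $l$-fold convolution. The right-hand side is the single-chain Green's function of Ref.~\cite{lin}.

Its closed form is known \cite{sengupta}. The Fourier transform of $g$ is $\chi_0$ with $\mu$ replaced by $\zeta=\mu+i\omega$, so the geometric series gives
\begin{equation}
G^{\rm ch}({\bf k},\omega)=\frac{\zeta+U}{(\mu_+-\zeta)(\zeta-\mu_-)},\qquad
\mu_\pm({\bf k})=\frac U2\left[2n-1-y\pm\sqrt{1-2(2n+1)y+y^2}\right],
\end{equation}
with $y=t\gamma_{\bf k}$. Hence $G^{\rm ch}({\bf k},\tau)$ equals $[1+f(y)]e^{-(\mu_+-\mu)\tau}$ for $\tau>0$ and $f(y)e^{(\mu-\mu_-)\tau}$ for $\tau\le0$, where
\begin{equation}
f(y)=\frac{2n+1-y}{2\sqrt{1-2(2n+1)y+y^2}}-\frac12=\sum_{l=0}^\infty S_l\,y^l .
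\label{f}
\end{equation}
The $S_l$ are the positive coefficients of Ref.~\cite{lin}, beginning with $S_0=n$, $S_1=2n(n+1)$ and $S_2=3n(n+1)(2n+1)$. The lobe is the interval $\mu_-(0)<\mu<\mu_+(0)$, which exists for
\begin{equation}
x<x_c=2n+1-2\sqrt{n(n+1)} .
\label{range}
\end{equation}
Comparing powers of $J$ shows that $g^{*(l+1)}(0)=S_l/U^l$. This depends only on the sum $U$ of the two decay rates in Eq.~(\ref{g}). For $g_\eta(\tau)=g(\tau)e^{-\eta|\tau|}$ we therefore have
\begin{equation}
g_\eta^{*(l+1)}(0)=\frac{S_l}{(U+2\eta)^l},\qquad
\int|\tau|\,g(\tau)\,g^{*l}(-\tau)\,d\tau=\frac{2l}{l+1}\,\frac{S_l}{U^{l+1}},
\label{ring}
\end{equation}
where the second identity is the derivative of the first at $\eta=0$.

We now derive the lower bound. The expansion of $Z$ in the full hopping is a sum over histories, that is, finite sets of hops with their times. The weight of a history is a factor $J\,d\tau$ for each hop, times a single-site Green's function for each site. After normalization, these weights are probabilities. Let $K$ be a collection of time intervals on distinct sites. We call a history quiet on $K$ if the occupation equals $n$ throughout each of these intervals, and we write ${\sf P}(K)$ for the probability of this event. Our aim is to bound ${\sf P}(K)$ from below.

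Let $G_K$ be the Green's function with both numerator and denominator restricted to histories that are quiet on $K$. On a site that carries an interval, the restricted weight is the product of two single-site Green's functions with boundary state $|n\rangle$, one before the interval and one after it. Equation (\ref{master}) applies to each factor. The derivation of Eqs.~(\ref{dyson}) and (\ref{upper}) can thus be repeated, and it gives
\begin{equation}
G_K\le g_K+g_KJG_K,\qquad G_K\le g_K+G_KJg_K,\qquad G_K\le G^{\rm ch}.
\label{restricted}
\end{equation}
The on-site function $g_K$ equals $g$ if the time span between its arguments avoids $K$, and vanishes otherwise.

First we add to $K$ a single time $s$ on a new site $i$. If $n_i(s)\ne n$, the numbers of creators and annihilators acting on $i$ before $s$ are different. Every normal pairing of the operators on this site then contains a pair that straddles $s$, so we may use the straddling pairs as $\cal S$ in Eq.~(\ref{master}). Removing such a pair, $\hat a_i(\tau)$ and $\hat a_i^\dagger(\tau')$, leaves the other halves of two hops as external operators $\hat a_u^\dagger(\tau)$ and $\hat a_v(\tau')$. We sum over the rest of the history, without the condition $n_i(s)\ne n$. The conditional probability then obeys
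\begin{equation}
{\sf P}(n_i(s)\ne n\,|\,K)\le\iint_{(\tau-s)(\tau'-s)<0}d\tau\,d\tau'\,g(\tau-\tau')\sum_{u,v}J_{iv}\,G_K(v\tau'|u\tau)\,J_{ui}.
\end{equation}
By Eq.~(\ref{restricted}), this is at most $\int|\tau|g(\tau)(JG^{\rm ch}J)_{ii}(-\tau)\,d\tau$. By Eq.~(\ref{ring}), that integral equals
\begin{equation}
p=\sum_{l=1}^\infty\frac{2l}{l+1}\,S_l\,b_{l+1}(0)\,t^{l+1}.
\label{p}
\end{equation}

Next we let this point grow into an interval $[s_0,s]$, and call the enlarged collection $K_s$. Probability is lost when a hop leaves or enters $i$ just after $s$:
\begin{equation}
-\frac{d}{ds}\ln{\sf P}(K_s)=\sum_vJ_{iv}\left[G_{K_s}(i\,s^+|v\,s)+G_{K_s}(v\,s|i\,s^+)\right].
\label{rate}
\end{equation}
Apply the first inequality of Eq.~(\ref{restricted}) to the first term and the second inequality to the second term. In both cases $g_{K_s}$ connects the operator at $(i,s^+)$ only to later times. Since $G^{\rm ch}$ is symmetric in its site indices, the two terms are bounded by the parts $\tau>0$ and $\tau<0$ of one integral,
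\begin{equation}
\int_{-\infty}^{\infty} g(-\tau)\,(JG^{\rm ch})_{iv}(\tau)\,d\tau=G^{\rm ch}_{iv}(0)\qquad(v\ne i).
\end{equation}
The rate (\ref{rate}) is therefore at most $\sum_vJ_{iv}G^{\rm ch}_{iv}(0)=\kappa U$, where
\begin{equation}
\kappa=\sum_{l=1}^\infty S_l\,b_{l+1}(0)\,t^{l+1}.
\label{kappa}
\end{equation}
Both estimates are uniform in $K$. Adding the intervals $I$ one at a time, we obtain
\begin{equation}
{\sf P}(K)\ge\prod_{I\in K}(1-p)\,e^{-\kappa U|I|}.
\label{quiet}
\end{equation}
Here and below, $1-p$ is to be replaced by zero if it is negative.

Finally, for $i\ne j$, choose a self-avoiding walk $i=u_0,u_1,\dots,u_l=j$ and times $\tau_1,\dots,\tau_l$, and put $\tau_0=\tau_{l+1}=0$. Let $K$ consist of the intervals between $\tau_r$ and $\tau_{r+1}$ on the sites $u_r$. Take any history that is quiet on $K$, and insert $\hat a_{u_r}(\tau_r)$ and $\hat a^\dagger_{u_r}(\tau_{r+1})$ for $r=0,\dots,l$. These operators form $l$ hops and the two external operators of $G(i0|j0)$. The result is a history that contributes to $G(i0|j0)$, with the old weight multiplied by $J^l\prod_rg(\tau_r-\tau_{r+1})$.

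No history is produced twice, because the walk and its times can be read off from the result. Start at the external annihilator. If it lowers the occupation from $n+1$ to $n$, its inserted partner is the preceding operator on that site. If it lowers it from $n$ to $n-1$, the partner is the following operator. The partner is either the external creator or part of a hop, and in the latter case we continue from the annihilator of that hop. Consequently
\begin{equation}
G(i0|j0)\ge\sum_{\text{walks}}J^l\int d\tau_1\cdots d\tau_l\;{\sf P}(K)\prod_{r=0}^lg(\tau_r-\tau_{r+1}).
\end{equation}

We insert Eq.~(\ref{quiet}), let $\beta\to\infty$ by monotone convergence, and use Eq.~(\ref{ring}) with $\eta=\kappa U$. Let $c_l({\bf r})$ be the number of self-avoiding $l$-step walks from $0$ to ${\bf r}$. Together with Eq.~(\ref{upper}), we arrive at
\begin{equation}
(1-p)\sum_{l=1}^\infty S_l\,c_l({\bf r})\,\tilde t^{\,l}\;\le\;C({\bf r})\;\le\;\sum_{l=1}^\infty S_l\,b_l({\bf r})\,t^l,\qquad
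\tilde t=\frac{1-p}{1+2\kappa}\,t .
\label{main}
\end{equation}
Equation (\ref{main}) is the main result. It holds for all ${\bf r}\ne0$, every filling $n$ and every $x<x_c$, since $|\Psi_N\rangle$ does not depend on $\mu$ and we may choose $\mu$ inside the lobe. We denote its two sides by $C^-({\bf r})$ and $C^+({\bf r})$. The lower bound remains valid if its sum is truncated, or if $p$ and $\kappa$ are overestimated. All sums are dominated by multiples of $\sum_lS_lx^l$, uniformly in $N_S$, so the bounds also hold for every thermodynamic limit point.

\section{The time-of-flight pictures}

Inserting $C^\pm$ into Eq.~(\ref{rho}) defines
\begin{equation}
\rho^+({\bf k})=f(t\gamma_{\bf k})-\delta,\qquad
\rho^-({\bf k})=n+(1-p)\sum_{l\ge1}S_l\,\tilde t^{\,l}\,\hat c_l({\bf k}),
\label{rhopm}
\end{equation}
where $\delta=\sum_{l\ge2}S_lb_l(0)t^l$ and $\hat c_l$ is the Fourier transform of $c_l$. The constant $\delta$ is the excess density of the single-chain formula. By Eq.~(\ref{main}), the whole picture is confined to the band
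\begin{equation}
\left|\rho({\bf k})-\frac{\rho^+({\bf k})+\rho^-({\bf k})}2\right|\le\frac{\rho^+(0)-\rho^-(0)}2 .
\label{band}
\end{equation}
Its width is of order $t^3$, because $p$ and $\kappa$ are of order $t^2$ and $b_l({\bf r})=c_l({\bf r})$ for $l\le2$ and ${\bf r}\ne0$.

On the triangular lattice, the walks of lengths 1 to 4 without immediate reversals have the transforms $\gamma$, $\gamma^2-6$, $\gamma^3-11\gamma$ and $\gamma^4-16\gamma^2+30$. At length 3 we remove the 12 closed triangles. At length 4 we remove the 24 closed rhombi and, for each nearest-neighbor end point, the 18 walks that contain a triangle. This leaves
\begin{equation}
\hat c_1=\gamma,\qquad\hat c_2=\gamma^2-6,\qquad\hat c_3=\gamma^3-11\gamma-12,\qquad\hat c_4=\gamma^4-16\gamma^2-18\gamma+6 .
\label{saw}
\end{equation}

An independent check is provided by the third-order series for hypercubic lattices, Eq.~(7) of Ref.~\cite{freericks}. With $Q=n(n+1)$, it gives for nearest neighbors, to order $t^3$,
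\begin{equation}
C^+-C=\frac{Qt^3}{3}\left[(104z-23)Q+20z-2\right],\qquad
C-C^-=\frac{Qt^3}{3}\left[(64z-37)Q+4z-10\right].
\end{equation}
Both differences are positive, as Eq.~(\ref{main}) requires.

We can now determine the error of the formula $\rho({\bf k})\approx f(t\gamma_{\bf k})$ of Ref.~\cite{lin}. All Fourier coefficients of $f(t\gamma_{\bf k})-\rho({\bf k})$ are nonnegative, so the error is largest at ${\bf k}=0$. There it is at least $\delta\ge S_2x^2/z$ and at most $f(x)-\rho^-(0)$. At its $r$th step a self-avoiding walk has at least $z-r+1$ choices, so $\hat c_l(0)/z^l\ge1-l(l-1)/(2z)$. It follows that
\begin{equation}
f(x)-\rho^-(0)\le\sum_{l\ge1}S_lx^l\left[\frac{l(l-1)}{2z}+(l+1)p+2l\kappa\right].
\end{equation}
Since $p\le2\kappa$, the last two terms in the bracket add up to at most $6l\kappa$. Since $b_{l+1}(0)\le z^l$, we also have $\kappa\le x[f(x)-n]/z$. Hence
\begin{equation}
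\frac{x^2}{z}\,S_2\;\le\;\max_{\bf k}\left|\rho({\bf k})-f(t\gamma_{\bf k})\right|\;\le\;\frac{x^2}{z}\left\{\frac{f''(x)}2+6\,[f(x)-n]\,f'(x)\right\}.
\label{error}
\end{equation}
At any fixed $x<x_c$, the total of all loop diagrams is thus precisely of order $1/z$. The ratio of the two bounds tends to one as $x\to0$.

The upper bound also identifies the phase. A walk to a site at lattice distance $L$ needs at least $L$ steps, so $C({\bf r})\le\sum_{l\ge L}S_lx^l$ decays exponentially and the picture has no condensate peak. To obtain the gap, put $\hat A=N_S^{-1/2}\sum_i\hat a_i$. Repeated use of Eq.~(\ref{master}) gives, in the ground state,
\begin{equation}
\langle\hat T_\tau[\hat A^m(\tau)\hat A^{\dagger m}(0)]\rangle\le m!\,\langle\hat T_\tau[\hat A(\tau)\hat A^\dagger(0)]\rangle^m\le m!\,G^{\rm ch}({\bf k}=0,\tau)^m .
\end{equation}
The overlaps $\langle\Psi_{N+m}|\hat A^{\dagger m}|\Psi_N\rangle$ and $\langle\Psi_{N-m}|\hat A^m|\Psi_N\rangle$ are strictly positive. The left-hand side therefore decays at the rates $E_{N\pm m}-E_N$ as $\tau\to\pm\infty$. Comparing the rates, we find
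\begin{equation}
E_{N\pm m}-E_N\;\ge\;m\,(E_{N\pm1}-E_N)\;\ge\;m\,|\mu_\pm(0)-\mu| .
\label{gap}
\end{equation}
Everywhere inside the mean-field lobe, the exact ground state thus has density $n$ and is incompressible. Its charge gap is at least $U\sqrt{1-2(2n+1)x+x^2}$.

In fact the insulator extends further. Define $\chi=\int d\tau\,\langle\hat T_\tau[\hat A(\tau)\hat A^\dagger(0)]\rangle$ in the ground state, and let $\chi_2$ be the same quantity for two sites with $2n$ atoms. Equation (\ref{upper}) with $z=1$ gives $\chi_2<\chi_0/(1-J\chi_0)$ for $0<J\chi_0<1$. The inequality is strict because the on-site chain function exceeds the exact one near $\tau=0^-$, where they tend to $n+\delta$ and $n$. Hence $(z-1)J\chi_2<1$ up to and including the mean-field boundary $J=1/(z\chi_0)$. By continuity, this remains true up to some $J_*>1/(z\chi_0)$ and in a neighborhood of $\mu$, neither of which depends on $N_S$.

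Take a lattice of even linear size, cover it by disjoint bonds, and let $J'$ be the hopping on these bonds. As long as both gaps $E_{N\pm1}-E_N$ are positive, $G$ and $G'$ decay exponentially in time, uniformly in $\beta$. We may then let $\beta\to\infty$ in Eq.~(\ref{dyson}) and sum over $Y$. This gives $\chi\le\chi_2+(z-1)J\chi_2\chi$, that is,
\begin{equation}
\chi\le\frac{\chi_2}{1-(z-1)J\chi_2}.
\label{dimer}
\end{equation}
On a finite lattice the gaps are continuous in $J$, and by the positivity of the overlaps $\chi$ would diverge if one of them closed. Equation (\ref{dimer}) excludes this for $J\le J_*$. The first inequality of Eq.~(\ref{gap}) holds for every $J$, so the density stays equal to $n$ in the whole neighborhood of $\mu$. The true lobe is therefore strictly larger than the mean-field one.

Moreover, the Cauchy-Schwarz inequality in the spectral representation gives
\begin{equation}
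[2\rho(0)+1]^2\le\chi\,\langle[\hat A,[\hat H,\hat A^\dagger]]\rangle=\chi\,(2nU-\mu-zJ).
\end{equation}
The exact peak height thus stays bounded, uniformly in $N_S$, at $x=x_c$ and somewhat beyond. The divergence of the single-chain peak at $x_c$ is an artifact of that approximation.

\section{The visibility}

As in Ref.~\cite{lin}, we compare the picture on the infinite triangular lattice at the reciprocal lattice vector $(0,4\pi/(\sqrt3a))$ and at ${\bf k}_*=(4\pi/(\sqrt3a),0)$. The two vectors have the same length, so an isotropic Wannier envelope cancels and the visibility is
\begin{equation}
\nu=\frac{\rho(0)-\rho({\bf k}_*)}{\rho(0)+\rho({\bf k}_*)},\qquad
\gamma_{{\bf k}_*}=2\cos\frac{4\pi}{\sqrt3}+4\cos\frac{2\pi}{\sqrt3}\approx-2.4095 .
\end{equation}
Each $C({\bf r})$ enters the numerator and the denominator with the nonnegative coefficients $1\mp\cos({\bf k}_*\cdot{\bf r})$. Equation (\ref{main}) therefore implies
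\begin{equation}
\frac{\rho^-(0)-\rho^-({\bf k}_*)}{\rho^+(0)+\rho^+({\bf k}_*)}\;\le\;\nu\;\le\;\frac{\rho^+(0)-\rho^+({\bf k}_*)}{\rho^-(0)+\rho^-({\bf k}_*)} .
\label{visibility}
\end{equation}

We evaluate this for $n=2$, the filling used in Ref.~\cite{lin} for the experiment of Ref.~\cite{becker}. Condition (\ref{range}) becomes $U/(6J)>5+2\sqrt6\approx9.90$, and $S_1,\dots,S_5=12,\,90,\,744,\,6450,\,57492$. The numbers of closed walks are $b_2(0),\dots,b_6(0)=6,\,12,\,90,\,360,\,2040$.

Since $b_l(0)$ is the zone average of $\gamma_{\bf k}^l$, we have $b_l(0)\le2040\times6^{l-6}$ for $l\ge6$. With $2l/(l+1)<2$, the terms $l\ge5$ of $\kappa$ and $p$ are then bounded by the tail of the series (\ref{f}). We keep the terms $l\le5$ in $\delta$ and the four terms (\ref{saw}) in $\rho^-$. Each of these simplifications can only widen the interval. The outcome is given in Table~\ref{table}.

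\begin{table}[h]
\caption{Bounds on the exact ground-state visibility of the triangular lattice at $n=2$. The entries are direct evaluations of Eq.~(\ref{visibility}), rounded outwards. The last column is the approximation of Ref.~\cite{lin}.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$U/(6J)$&$\kappa\le$&$p\le$&$\delta\ge$&$\nu\ge$&$\nu\le$&single chain\\
\hline
100&0.00021&0.00021&0.00154&0.0431&0.0433&0.04325\\
40&0.0014&0.0014&0.0102&0.1116&0.1142&0.1135\\
20&0.0062&0.0067&0.046&0.228&0.262&0.251\\
15&0.0124&0.0142&0.091&0.29&0.41&0.368
\end{tabular}
\end{ruledtabular}
\end{table}

The sign of the loop corrections matters for the comparison with experiment. Reference \cite{lin} finds the rapid loss of coherence at lattice depths of 2.65 to 2.82 recoil energies, against 3.5 to 4 in the measurement. It names the mean-field treatment and the harmonic Wannier function as causes. By Eq.~(\ref{main}), however, the loops cannot increase any $C({\bf r})$, nor therefore the peak height $\rho(0)$ or the contrast $\rho(0)-\rho({\bf k}_*)$. They also move the boundary of the insulator to smaller $U/J$, that is, to shallower lattices and away from the data. The explanation must be sought elsewhere, for instance in the conversion of lattice depth into $U/J$, or in the trap and the resulting distribution of fillings.

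\section{Discussion}

In summary, a pairing representation for two copies of the Bose-Hubbard model turns the single-chain resummation into an exact upper bound, and a sum over self-avoiding walks supplies a lower bound. Together they give guaranteed intervals for the momentum distribution and the visibility at every integer filling. We have also shown that the single-chain error is of order $1/z$ and that the mean-field lobes lie strictly inside the true Mott phase.

Equations (\ref{master}) and (\ref{dyson}) were proved for the thermal state as well, and their proof is unchanged if $\mu$ depends on the site. With the thermal single-site function $g$, the same iteration shows that correlations in the homogeneous system decay exponentially whenever $zJ\int_0^\beta g\,d\tau<1$, which excludes condensation there. Larger clusters can be used for $J'$ in place of single bonds, in the spirit of cluster mean-field theory \cite{cluster}.

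The results have definite limits. The two-sided bounds concern the homogeneous ground state with $x<x_c$. They widen as $x_c$ is approached, where extrapolated series and simulations remain the sharper estimates, and they do not cover the superfluid. The proof also needs nonnegative hopping amplitudes, so the frustrated triangular lattice with inverted hopping remains open.

\end{document}
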